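\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\Zbar}{\bar{\mathbb{Z}}}
\newcommand{\Qcm}{\mathbb{Q}^{\mathrm{cm}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
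\newcommand{\txi}{\tilde{\xi}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
We prove that every finite flat commutative group scheme over the integers of a $p$-adic field becomes, after a finite extension, the kernel of an isogeny of abelian schemes with complex multiplication. Over the ring of all algebraic integers, we show that such kernels are exactly the group schemes which descend, with constant generic fiber, to the integers of a CM field. The main ingredient is that every torsion Breuil-Kisin-Fargues module of height at most $h$ is the cokernel of an isogeny of Breuil-Kisin-Fargues modules of height at most $h$ with complex multiplication.
\end{abstract}

\title[Finite group schemes and complex multiplication]{Finite group schemes in abelian schemes with complex multiplication}
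\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Raynaud \cite[Thm. 3.1.1]{BBM}, every finite locally free commutative group scheme is, Zariski locally on its base, the kernel of an isogeny of abelian schemes. In this paper we determine when these abelian schemes can be chosen to have complex multiplication (CM), both over $p$-adic rings of integers and over the ring $\Zbar$ of all algebraic integers.

Let us first recall why one might expect the answer to be restrictive. Oort \cite{Oort} showed that an abelian variety over $\bar{\bF}_p$ need not have a CM lift. In fact CM lifts are rare: Kisin, Lam, Shankar and Srinivasan \cite[\S 3]{KLSS} proved that an isogeny class of $p$-divisible groups over $\bar{\bF}_p$ contains only finitely many groups which have one. In mixed characteristic, the CM $p$-divisible groups of a given height fall into finitely many geometric isogeny classes, while general $p$-divisible groups vary in continuous families.

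The finite subgroup schemes of CM $p$-divisible groups govern the CM lifting problem \cite{CCO}, and they have been computed in particular cases. Jing \cite{Jing} lists their reductions for a group of height $4$ and dimension $2$, and Mocz \cite{Mocz} uses Kisin modules to describe subgroups stable under the maximal order. We ask instead which group schemes occur when the CM type and the dimension are allowed to vary. We do not know of a place where the question is posed in this generality, or of an earlier answer to it. Locally, it turns out that there is no restriction at all. The following is Theorem \ref{thm-local} below.

\begin{introthm}\label{thm-A}
Let $K$ be a finite extension of $\bQ_p$, and let $G$ be a finite flat commutative group scheme over $\cO_K$. There are a finite extension $K'/K$ and an isogeny of CM abelian schemes over $\cO_{K'}$ whose kernel is isomorphic to $G\otimes_{\cO_K}\cO_{K'}$.
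\end{introthm}

There is no hypothesis on $p$, on the ramification of $K$, or on the exponent of $G$. For example, for any abelian scheme $X$ over $\cO_K$ and any $n$, the group scheme $X[p^n]$ is potentially a closed subgroup of a CM abelian scheme. The dimension of the latter cannot be bounded in terms of the order of $G$, see Remark \ref{rmk-unbounded}.

Globally there is an obstruction, and we show that it is the only one (Theorem \ref{thm-global} below).

\begin{introthm}\label{thm-B}
For a finite locally free commutative group scheme $G$ over $\Zbar$, the following are equivalent:
\begin{enumerate}[\textup{(a)}]
\item $G$ is the kernel of an isogeny of CM abelian schemes over $\Zbar$.
\item There are a CM field $F\subset\Qbar$ and a finite flat group scheme $G_0$ over $\cO_F$ with constant generic fiber such that $G\cong G_0\otimes_{\cO_F}\Zbar$.
\end{enumerate}
\end{introthm}

Condition (b) can fail, see Remark \ref{rmk-example}. However, every $G$ embeds in a CM abelian scheme Zariski locally on $\Spec(\Zbar)$, see Corollary \ref{cor-zariski}.

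Both theorems rest on a result about Breuil-Kisin-Fargues (BKF) modules, which holds in all weights. It is Theorem \ref{thm-technical} below, and the definitions are recalled in Section \ref{section-prelim}.

\begin{introthm}\label{thm-C}
Let $h\geq 1$. Every torsion BKF-module of height $\leq h$ over $\mathbb{C}_p$ is the cokernel of an isogeny of free BKF-modules of height $\leq h$ with complex multiplication.
\end{introthm}

Without the CM condition, such presentations are well known, see \cite[\S 2.3]{Kisin} and \cite{CL} for the case of Kisin modules. BKF-modules with CM were introduced, and classified up to isogeny, by Ansch\"utz \cite{Anschutz}. Theorem \ref{thm-C} says that the lattices in these isogeny classes already give rise to every torsion object. It implies that every torsion BKF-module of height $\leq h$ is a subquotient of the degree $h$ prismatic cohomology of a CM abelian scheme, see Corollary \ref{cor-cohomology}.

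Let us outline the proof of Theorem \ref{thm-C}. By a theorem of Fargues, a free BKF-module is the same as a $\bZ_p$-lattice together with a $\BdR^+$-lattice. We prove that this correspondence is continuous modulo $p^n$, up to an arbitrarily small power of a pseudo-uniformizer $\varpi$ (Proposition \ref{prop-continuity}). After a small perturbation the $\BdR^+$-lattice is defined over a finite extension $L$ of $\bQ_p$, and it is then the image of a sum of Lubin-Tate objects for $L$. This is a linear version of the classical universal property of $\mathrm{Res}_{L/\bQ_p}\mathbb{G}_m$ which underlies the reflex norm, cf. \cite[\S 2]{Anschutz}. It follows that a torsion module $N$ can be squeezed between $\varpi^{\eta}N'$ and $\varpi^{-\eta}N'$, with $N'$ a quotient of a CM module and $\eta>0$ as small as we like.

The remaining point is to remove the error. For this we approximate not $N$, but the graph of a linear surjection $U\to N$, where $U$ is an explicit module with unramified CM and the surjection commutes with Frobenius modulo a small sublattice. Cutting the approximate graph down to the part which lies over $U$, and then projecting, returns $N$ exactly.

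Theorem \ref{thm-A} follows from the case $h=1$ by Dieudonn\'e theory. For Theorem \ref{thm-B} we glue the local solutions using Raynaud's operations of supremum and infimum on finite flat models \cite[\S 2.2]{Raynaud}.

\subsection{Notation and conventions}
\begin{itemize}[leftmargin=*]
\item All group schemes are commutative.
\item We write $C=\mathbb{C}_p$. Its tilt is $C^\flat$, with maximal ideal $\fm\subset\cO_C^\flat$ and residue field $k$. We put $A=W(\cO_C^\flat)$ and $\cE=W(C^\flat)$. Both rings carry the Frobenius automorphism $\vp$, and $\theta:A\to\cO_C$ is Fontaine's map.
\item We put $\mu=[(1,\zeta_p,\zeta_{p^2},\dots)]-1$, $\xi=\mu/\vp^{-1}(\mu)$ and $\txi=\vp(\xi)$. These are units in $\cE$. The element $\xi$ generates $\ker(\theta)$, and $\theta(\vp^i(\xi))=p$ for $i\geq1$.
\item We fix compatible rational powers of $p^\flat=(p,p^{1/p},\dots)$ and write $\varpi^r=[(p^\flat)^r]$ for $r\in\bQ$. All exponents of $\varpi$ are rational. The element $p-\varpi$ is a unit multiple of $\xi$, and $\cE/p^n=(A/p^n)[1/\varpi]$.
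\item For a finitely generated $\bZ_p$-module $T$ and a $\bZ_p$-algebra $R$, we write $T_R=T\otimes_{\bZ_p}R$. A linear map and its extensions of scalars are denoted by the same letter.
\item We fix an integer $h\geq1$.
\end{itemize}

\section{Preliminaries}\label{section-prelim}

\subsection{Recollections on Breuil-Kisin-Fargues modules}
Consider an $A$-module $M$ with a $\vp$-semilinear endomorphism $\vp$ such that $\txi^hM\subset\vp(M)$. We call $M$ a \textit{free BKF-module of height $\leq h$} if it is finite free. We call it a \textit{torsion BKF-module of height $\leq h$} if it is finitely presented, of projective dimension $\leq1$, and killed by a power of $p$. Since $h$ is fixed, we will usually say just \textit{free module} and \textit{torsion module}. Morphisms are $A$-linear maps which commute with $\vp$, and an \textit{isogeny} of free modules is a morphism which becomes bijective after inverting $p$.

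\begin{lemma}\label{lem-algebra}
\begin{enumerate}[\textup{(a)}]
\item A torsion module has no $\varpi$-torsion.
\item Let $T$ be a finite abelian $p$-group, and let $N\subset T_\cE$ be a finitely generated $A$-submodule. Then $N$ is finitely presented of projective dimension $\leq1$, and $N\cap T'_\cE$ is finitely generated for every subgroup $T'\subset T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $A$ is local, a torsion module is the cokernel of an injective square matrix $X$, and $XY=YX=p^n$ for some matrix $Y$ and some $n$. Suppose $\varpi x=Xy$. Then $\varpi Yx=p^ny$. As $A/p^n$ has no $\varpi$-torsion, $Yx=p^nz$ for some $z$. Hence $y=\varpi z$ and $x=Xz$.

(b) Suppose $p^nT=0$. The ring $A/p^n$ is coherent by \cite[Prop. 3.24]{BMS}, and $N$ lies in a finitely presented module $\varpi^{-r}T_A$. So $N$ is finitely presented. The same holds for the image of $N$ in $(T/T')_\cE$, so $N\cap T'_\cE$ is finitely generated. A composition series of $T$ now induces a filtration of $N$ whose graded pieces are finitely generated $\cO_C^\flat$-submodules of $C^\flat$. Each piece is zero or isomorphic to $A/p$, which bounds the projective dimension.
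\end{proof}

Let $M$ be a free or torsion module. Then $M$ embeds in $M\otimes_A\cE$, on which $\vp$ is surjective and hence bijective. Because $C^\flat$ is algebraically closed, we have
\[
M\otimes_A\cE=T_\cE,\qquad\text{where } T=(M\otimes_A\cE)^{\vp=1}.
\]
Define an operator on $T_\cE$ by $V=\xi^h\vp^{-1}$. It satisfies
\begin{equation}\label{eq-V}
\vp V=\txi^h,\qquad V\vp=\xi^h,\qquad V^i(\mu^hx)=\mu^h\vp^{-i}(x),
\end{equation}
and the condition $\txi^hM\subset\vp(M)$ says that $V(M)\subset M$.

For a finite abelian $p$-group $T$, a \textit{stable lattice} in $T_\cE$ is a finitely generated $A$-submodule $N$ which is preserved by $\vp$ and $V$ and satisfies $N[1/\varpi]=T_\cE$. By Lemma \ref{lem-algebra}, torsion modules are the same as stable lattices. Two examples are $T_A$ and $\mu^hT_A$. If $M\subset T_\cE$ is a free module, then $M/p^nM$ is a stable lattice in $(T/p^n)_\cE$.

\begin{lemma}\label{lem-cover}
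Every torsion module $N$ is a quotient of a free module. If $M\to N$ is any surjection from a free module, its kernel is a free module isogenous to $M$.
\end{lemma}
\begin{proof}
Let $y$ be a column vector of generators of $N$, and choose matrices with $\vp(y)=Xy$ and $V(y)=Yy$. Applying $\vp$ gives $\vp^2(y)=\vp(X)\vp(y)$ and $\txi^hy=\vp(Y)\vp(y)$. So with $Z=\vp(X)-\vp(Y)$ we have
\[
\vp^2(y)=Z\vp(y)+\txi^hy.
\]
Let $M$ be free on two column vectors $e,e'$ of the same length as $y$, with $\vp(e)=e'$ and $\vp(e')=Ze'+\txi^he$. Then $M$ has height $\leq h$, and $e\mapsto y$, $e'\mapsto\vp(y)$ defines a surjective morphism $M\to N$.

The kernel of any surjection $M\to N$ is finite projective, hence free. It is preserved by $\vp$ and $V$, and it contains $p^nM$ for some $n$.
\end{proof}

\subsection{Fargues's classification}
In \cite[\S 4.3]{BMS}, a finite free BKF-module is a finite free $A$-module $M$ with an isomorphism $\vp^\ast M[1/\txi]\cong M[1/\txi]$. With $T$ as above, one has $M[1/\mu]=T_A[1/\mu]$ by \cite[Lem. 4.26]{BMS}. Fargues's theorem \cite[Thm. 4.28]{BMS} states that
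\[
M\mapsto (T,\Xi),\qquad \Xi=M\otimes_A\BdR^+\subset T\otimes_{\bZ_p}\BdR,
\]
is an equivalence onto the category of pairs consisting of a finite free $\bZ_p$-module $T$ and a $\BdR^+$-lattice in $T\otimes\BdR$. We will need an explicit inverse. The argument is essentially that of \cite[Rmk. 4.29]{BMS}.

\begin{lemma}\label{lem-inverse}
The module $M$ has height $\leq h$ if and only if $\xi^hT_{\BdR^+}\subset\Xi\subset T_{\BdR^+}$. In that case,
\begin{equation}\label{eq-inverse}
M=\{x\in T_A \mid \vp^i(x)\in\Xi\text{ for all }i\geq0\}.
\end{equation}
In particular, $\mu^hT_A\subset M\subset T_A$.
\end{lemma}
\begin{proof}
By \cite[Lem. 3.23]{BMS}, $\mu A$ is the intersection of the kernels of the maps $\theta\circ\vp^i$ for $i\geq0$. Consequently an element $a\in A[1/\mu]$ lies in $A$ if and only if $\vp^i(a)\in\BdR^+$ for all $i\geq0$.

Let $(e_j)$ be a basis of $M$. The elements $\vp^i(\xi)$ with $i\geq1$ are units in $\BdR^+$, so $(\vp^i(e_j))_j$ is a basis of $\Xi$ for each $i\geq0$. Applying the previous observation to coordinates in the basis $(e_j)$, we obtain
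\[
M=\{x\in T_A[1/\mu]\mid \vp^i(x)\in\Xi\text{ for all }i\geq0\}.
\]
If $\Xi\subset T_{\BdR^+}$, the same observation, applied in a basis of $T$, gives (\ref{eq-inverse}). If moreover $\xi^hT_{\BdR^+}\subset\Xi$, the right-hand side of (\ref{eq-inverse}) is preserved by $\vp$ and $V$, so $M$ has height $\leq h$.

Conversely, if $M$ has height $\leq h$, then $\xi^h\vp^{-1}(M)\subset M\subset\vp^{-1}(M)$. Since $\vp^{-1}(\mu)$ is a unit in $\BdR^+$, the $\BdR^+$-span of $\vp^{-1}(M)$ is $T_{\BdR^+}$. This gives the bounds on $\Xi$.
\end{proof}

Put
\[
R^\circ=A/\xi^h,\qquad R=R^\circ[1/p]=\BdR^+/\xi^h.
\]
The ring $R^\circ$ is $p$-torsion free and $p$-adically complete, so $R$ is a Banach algebra with unit ball $R^\circ$. From now on we identify $\Xi$ with its image in $T_R$. Thus free modules correspond to pairs $(T,\Xi)$ in which $\Xi$ is an arbitrary $R$-submodule of $T_R$.

The field $\Qbar_p$ embeds canonically in $\BdR^+$. We will use the theorem of Colmez \cite{Colmez} that its image in $R$ is dense.

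\subsection{Complex multiplication}\label{sub-CM}
Following \cite{Anschutz}, we say that a free module $M$ \textit{has CM} if $\End(M)[1/p]$ contains a commutative semisimple $\bQ_p$-algebra whose dimension is the rank of $M$. This property is preserved by isogenies and direct sums, and it holds for all modules of rank one.

Let $L/\bQ_p$ be a finite extension. Then $L\otimes_{\bQ_p}R=\prod_\tau R$, where $\tau$ runs over $\Hom_{\bQ_p}(L,\Qbar_p)$. A function $\Phi$ from this set to $\{0,\dots,h\}$ defines a CM module $M(L,\Phi)$, whose pair is $(\cO_L,\prod_\tau\xi^{\Phi(\tau)}R)$. Every CM module is isogenous to a direct sum of such modules, because $T[1/p]$ is free of rank one over the given algebra and $\Xi$ is preserved by it.

\begin{Def}
A torsion module is \textit{CM-presented} if it is a quotient of a free module (of height $\leq h$) with CM.
\end{Def}

By Lemma \ref{lem-cover}, a CM-presented module is the cokernel of an isogeny of CM modules.

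\begin{lemma}\label{lem-closure}
\begin{enumerate}[\textup{(a)}]
\item For every finite abelian $p$-group $T$, the lattices $T_A$ and $\mu^hT_A$ are CM-presented.
\item Finite direct sums of CM-presented modules are CM-presented. So is every torsion module which is a quotient of a CM-presented module.
\item If $N_1,N_2\subset T_\cE$ are CM-presented stable lattices, then so is $N_1\cap N_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (b) is clear, and (a) follows because $A$ and $\mu^hA$ have CM. For (c), choose surjections $M_i\to N_i$ from CM modules. Their difference is a surjection from $M_1\oplus M_2$ onto the stable lattice $N_1+N_2$. By Lemma \ref{lem-cover} its kernel is a free module with CM, and this kernel surjects onto $N_1\cap N_2$.
\end{proof}

\section{Torsion modules and complex multiplication}\label{section-main}

\subsection{Continuity of the classification}
In this section we show that a linear map which nearly respects the submodules $\Xi$ also nearly respects the associated BKF-modules modulo $p^n$. We begin with an interpolation lemma.

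\begin{lemma}\label{lem-interpolation}
Let $b_i\in p^{2h(i+1)}R^\circ$ for $i\geq0$. There is an $x\in A$ such that $\vp^i(x)$ has image $b_i$ in $R^\circ$ for every $i\geq0$.
\end{lemma}
\begin{proof}
Put $\xi_i=\vp^{-i}(\xi)$. For every $j\geq 0$ we have $\mu=\xi_0\xi_1\cdots\xi_j\,\vp^{-j-1}(\mu)$. Hence $\nu_i=\mu/\xi_i$ lies in $A$, and $\vp^j(\nu_i)\in\xi A$ for all $j\geq0$ with $j\neq i$. On the other hand,
\[
\vp^i(\nu_i)=\vp^{-1}(\mu)\,\vp(\xi)\cdots\vp^i(\xi),
\]
so $\theta(\vp^i(\nu_i))=(\zeta_p-1)p^i$, which divides $p^{i+1}$. Therefore $p^{i+1}$ lies in the ideal $(\vp^i(\nu_i),\xi)$, and $p^{(2h-1)(i+1)}$ lies in $(\vp^i(\nu_i)^h,\xi^h)$.

It follows that there is an $x_i\in p^{i+1}\nu_i^hA$ such that $\vp^i(x_i)$ has image $b_i$. For $j\neq i$, the image of $\vp^j(x_i)$ in $R^\circ$ is zero. The series $x=\sum_ix_i$ converges $p$-adically, and it has the required property because $R^\circ$ is $p$-adically separated.
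\end{proof}

\begin{prop}\label{prop-continuity}
Let $n\geq1$ and $\eta>0$. There is an integer $m=m(n,\eta)\geq1$ with the following property. Let $M$ and $M'$ be free modules, with pairs $(T,\Xi)$ and $(T',\Xi')$, and let $f:T\to T'$ be $\bZ_p$-linear. Suppose there is an $R$-linear map $\tilde f:T_R\to T'_R$ such that
\[
\tilde f(\Xi)\subset\Xi'\qquad\text{and}\qquad(\tilde f-f)(T)\subset p^mT'_{R^\circ}.
\]
Then $\varpi^\eta f(M)\subset M'+p^nT'_A$.
\end{prop}
\begin{proof}
Since $\eta p^i$ grows exponentially with $i$, we can choose $m\geq1$ with
\[
m\geq n+h+2h(i+1)-\lfloor\eta p^i\rfloor\qquad\text{for all }i\geq0.
\]
We have $\varpi\equiv p$ modulo $\xi$. By the binomial theorem, the image of $\varpi^{\eta p^i}$ in $R$ therefore lies in $p^{\lfloor\eta p^i\rfloor-h}R^\circ$.

Let $x\in M$ and put $y=\varpi^\eta x$. Then $\vp^i(y)\in\varpi^{\eta p^i}T_A$, so
\[
b_i:=p^{-n}(\tilde f-f)(\vp^i(y))\in p^{2h(i+1)}T'_{R^\circ}.
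\]
Applying Lemma \ref{lem-interpolation} in a basis of $T'$, we find $z\in T'_A$ such that $\vp^i(z)$ has image $b_i$ for all $i\geq0$. In $T'_R$ we then have
\[
\vp^i(f(y)+p^nz)=\tilde f(\vp^i(y))\in\Xi'.
\]
By (\ref{eq-inverse}), $f(y)+p^nz$ lies in $M'$.
\end{proof}

It will be important that $m$ depends neither on $M$ nor on $M'$.

\subsection{Approximation by CM modules}

\begin{prop}\label{prop-approx}
Let $N\subset (T_0)_\cE$ be a stable lattice, and let $\eta>0$. There is a CM-presented stable lattice $N'\subset (T_0)_\cE$ with
\[
\varpi^\eta N\subset N'\subset\varpi^{-\eta}N.
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem-cover}, there are a free module $M$, with pair $(T,\Xi)$, and a surjection $\pi:T\to T_0$ such that $N=\pi(M)$. Choose $n$ with $p^nT_0=0$, and let $m=m(n,\eta)$.

Since $\BdR^+$ is a discrete valuation ring, there are a basis $w_1,\dots,w_r$ of $T_R$ and integers $0\leq d_j\leq h$ such that $\Xi=\bigoplus_j\xi^{d_j}Rw_j$. By Colmez's theorem, we can choose $w_j'\in T\otimes\Qbar_p$ so close to $w_j$ that the $R$-linear map $\gamma:w_j\mapsto w'_j$ satisfies
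\[
(\gamma-1)(T)\subset p^mT_{R^\circ}.
\]
Then $\gamma$ is an automorphism of $T_{R^\circ}$, and $\gamma^{-1}$ satisfies the same estimate. Let $L\subset\Qbar_p$ be a finite extension of $\bQ_p$ such that all $w'_j$ lie in $T_L$, and define
\[
q:L^r\to T[1/p],\qquad q(z_1,\dots,z_r)=\sum_j(1\otimes\Tr_{L/\bQ_p})(z_jw_j').
\]

Let $e\in L\otimes_{\bQ_p}R$ be the idempotent attached to the inclusion $L\subset\Qbar_p$. If $(a_l)$ and $(a_l^\ast)$ are bases of $L$ which are dual for the trace form, then $e=\sum_la_l\otimes a_l^\ast$. Write $e_j\in L^r\otimes_{\bQ_p}R$ for $e$ placed in the $j$-th factor. Since $\sum_l\Tr(za_l)a_l^\ast=z$ for $z\in L$, we have $q(e_j)=w_j'$. Thus the $R$-linear map
\[
s:T_R\to L^r\otimes_{\bQ_p}R,\qquad w'_j\mapsto e_j,
\]
is a section of $q$ over $R$. In particular $q$ is surjective, and we can choose a $\bQ_p$-linear section $s_0$ of $q$.

The difference $s-s_0$ takes values in $\ker(q)\otimes_{\bQ_p}R$. Choose a $\bZ_p$-lattice $\Lambda\subset\ker(q)$ so large that
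\[
(s-s_0)(T)\subset p^m\Lambda_{R^\circ},
\]
and put
\[
T'=s_0(T)\oplus\Lambda\subset L^r,\qquad \Xi'=\bigoplus_j\xi^{d_j}Re_j\subset T'_R.
\]
Let $M'$ be the free module with pair $(T',\Xi')$. The algebra $L^r$ acts on $T'[1/p]=L^r$ and preserves $\Xi'$, so $M'$ has CM.

We now apply Proposition \ref{prop-continuity} twice. First take $f=s_0:T\to T'$ and $\tilde f=s\gamma$. The hypotheses hold because $s\gamma(\Xi)=\Xi'$ and
\[
s\gamma-s_0=(s-s_0)\gamma+s_0(\gamma-1).
\]
Next take $f=q:T'\to T$ and $\tilde f=\gamma^{-1}q$. Here $\gamma^{-1}q(\Xi')=\Xi$ and $\tilde f-f=(\gamma^{-1}-1)q$. We obtain
\[
\varpi^\eta s_0(M)\subset M'+p^nT'_A\qquad\text{and}\qquad\varpi^\eta q(M')\subset M+p^nT_A.
\]
Let $N'=\pi q(M')$. Since $\pi q:T'\to T_0$ is $\bZ_p$-linear and surjective, $N'$ is a stable lattice and a quotient of $M'$. Applying $\pi q$ to the first inclusion and $\pi$ to the second gives $\varpi^\eta N\subset N'$ and $\varpi^\eta N'\subset N$.
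\end{proof}

We will need approximations which contain the given lattice. Call a stable lattice $X\subset T_\cE$ \textit{small} if $X\subset\varpi^cT_A$ for some $c>0$.

\begin{lemma}\label{lem-thicken}
Let $X\subset T_\cE$ be a small stable lattice, and let $\eta>0$. There are $0<\delta\leq\eta$ and a stable lattice $X^+$ with
\[
\varpi^{-\delta}X\subset X^+\subset\varpi^{-\eta}X.
\]
\end{lemma}
\begin{proof}
Choose $c,r>0$ with $\varpi^rT_A\subset X\subset\varpi^cT_A$, and choose $i_0\geq1$ with $cp^{i_0}\geq2r$. Put $\delta=\min(c/2,\eta p^{-i_0})$ and
\[
X^+=\sum_{i\geq0}\vp^i(\varpi^{-\delta}X).
\]
For $i\geq i_0$, the $i$-th term lies in $\varpi^{(c-\delta)p^i}T_A\subset X$. So $X^+$ is the sum of the terms with $i<i_0$. It is therefore finitely generated and contained in $\varpi^{-\eta}X$. It is clearly preserved by $\vp$. It is preserved by $V$ because $V\vp^i=\xi^h\vp^{i-1}$ for $i\geq1$, and because $V(\varpi^{-\delta}X)=\varpi^{-\delta/p}V(X)\subset\varpi^{-\delta}X$.
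\end{proof}

\begin{cor}\label{cor-outer}
Let $X$ be a small stable lattice, and let $\eta>0$. There is a CM-presented stable lattice $X'$ with $X\subset X'\subset\varpi^{-\eta}X$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem-thicken} with $\eta/2$ to obtain $\delta$ and $X^+$. By Proposition \ref{prop-approx}, there is a CM-presented $X'$ with $\varpi^\delta X^+\subset X'\subset\varpi^{-\delta}X^+$.
\end{proof}

\subsection{The \'etale and multiplicative parts}
The next lemma allows us to reduce to lattices which stay away from the two extreme lattices $T_A$ and $\mu^hT_A$.

\begin{lemma}\label{lem-split}
Let $M$ be a free module with pair $(T,\Xi)$, and let $n\geq1$.
\begin{enumerate}[\textup{(a)}]
\item If $M\cap T=0$, then $M/p^nM$ is small.
\item The module $M$ is a direct sum of copies of $A$, copies of $\mu^hA$, and a free module $M_1\subset (T_1)_\cE$ such that, for some $c>0$,
\[
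\varpi^{-c}\mu^h(T_1/p^n)_A\subset M_1/p^nM_1\subset\varpi^c(T_1/p^n)_A.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every element of $W_n(\fm)$ is divisible by a positive power of $\varpi$. It is therefore enough to show that the image $\bar M$ of $M$ in $T_{W(k)}$ is zero.

We have $\vp(\bar M)\subset\bar M$. The map $\vp$ is bijective on $\bar M[1/p]\cap T_{W(k)}$, so $\bar M$ and $\vp(\bar M)$ have the same finite colength in this module. Hence $\vp(\bar M)=\bar M$. If $\bar M\neq0$, then, as $k$ is algebraically closed, $\bar M$ contains a nonzero $\vp$-invariant element $t\in T$. Choose $y\in W(\fm)T_A$ with $t+y\in M$. Then $t+\vp^i(y)\in M$ for all $i\geq0$. For each $l$ and all large $i$, we have
\[
\vp^i(y)\in\mu^hT_A+p^lT_A\subset M+p^lT_A,
\]
because $\mu^h$ divides a power of $\varpi$ modulo $p^l$. So the coordinates of $t$ in a basis of $M$ lie in $\bigcap_l(A+p^l\cE)=A$. This contradicts $M\cap T=0$.

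(b) By (\ref{eq-inverse}) we have $M\cap T=\Xi\cap T$, which is saturated in $T$. If it is nonzero, we can write $T=\bZ_pt\oplus T'$ with $t\in\Xi$. Then $\Xi=Rt\oplus(\Xi\cap T'_R)$, so $A$ is a direct summand of $M$.

Let $T^\vee$ be the dual of $T$, and put $M^\ast=\mu^h\Hom_A(M,A)\subset T^\vee_\cE$. Dualizing the inclusions $\txi^hM\subset\vp(M)\subset M$ and using $\vp(\mu)=\txi\mu$, we see that $M^\ast$ has height $\leq h$. Moreover $M^{\ast\ast}=M$ and $A^\ast=\mu^hA$. So if $M^\ast\cap T^\vee\neq0$, then $\mu^hA$ is a direct summand of $M$.

After splitting off finitely many summands, we are left with a module $M_1$ such that (a) applies to both $M_1$ and $M_1^\ast$. The upper bound is the smallness of $M_1/p^n$. The lower bound follows from the smallness of $M_1^\ast/p^n$ by duality for free $A/p^n$-modules.
\end{proof}

\subsection{Proof of Theorem \ref{thm-C}}
The exact CM modules which we use are modeled on the Dieudonn\'e modules defined by the relation $F^a=V^a$. For $a\geq1$, let $U_a$ be the free $A$-module with basis $u_i$, $i\in\bZ/2a\bZ$, and with
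\[
\vp(u_i)=u_{i+1}\quad(0\leq i<a),\qquad\vp(u_i)=\txi^hu_{i+1}\quad(-a\leq i<0).
\]
It has height $\leq h$, and the operator $V$ is given by
\[
V(u_{i+1})=\xi^hu_i\quad(0\leq i<a),\qquad V(u_{i+1})=u_i\quad(-a\leq i<0).
\]

\begin{lemma}\label{lem-U}
The module $U_a$ has CM, and $U_a/p^n$ is small for every $n$.
\end{lemma}
\begin{proof}
An element $z\in W(\bF_{p^{2a}})\subset A$ acts on $U_a$ by the $A$-linear map $u_i\mapsto\vp^i(z)u_i$, which commutes with $\vp$. So $U_a$ has CM by the unramified extension of $\bQ_p$ of degree $2a$.

The ideal $I=(p,\varpi)$ contains $\xi$ and satisfies $\vp(I)\subset I$. Hence $\vp^{2al}(U_a)\subset I^lU_a$ for all $l$. As $A$ is $I$-adically separated, $U_a$ has no nonzero $\vp$-invariant element, and Lemma \ref{lem-split}(a) applies.
\end{proof}

\begin{thm}\label{thm-technical}
Every torsion BKF-module of height $\leq h$ is CM-presented.
\end{thm}
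\begin{proof}
By Lemmas \ref{lem-cover}, \ref{lem-closure} and \ref{lem-split}(b), it is enough to treat a stable lattice $N\subset T_\cE$ such that, for some $c>0$,
\begin{equation}\label{eq-strict}
\varpi^{-2c}\mu^hT_A\subset N\subset\varpi^cT_A.
\end{equation}
Fix $n$ with $p^nT=0$.

\textit{Step 1: a sublattice of $N$.} By (\ref{eq-strict}), the stable lattice $\mu^hT_A$ is small. Lemma \ref{lem-thicken} provides $\delta>0$ and a stable lattice $D$ with
\begin{equation}\label{eq-D}
\varpi^{-\delta}\mu^hT_A\subset D\subset\varpi^{-c}\mu^hT_A\subset\varpi^cN.
\end{equation}
Choose $b>0$ with $T_A\subset\varpi^{-b}\mu^hT_A$. By (\ref{eq-strict}) and (\ref{eq-V}), for every $a\geq1$ we have
\[
\vp^a(N)\subset\varpi^{cp^a-b}\mu^hT_A\qquad\text{and}\qquad V^a(N)\subset\varpi^{-b/p^a}\mu^hT_A.
\]
We can therefore fix $a$ such that $\vp^a$ and $V^a$ both vanish on $N/D$.

\textit{Step 2: a linear surjection onto $N$.} Let $y_1,\dots,y_r$ generate $N$, and put $U=(U_a/p^n)^r$. By Lemma \ref{lem-U}, this is a small CM-presented stable lattice in $S_\cE$, for some finite group $S$. Define an $A$-linear map $g:U\to N$ on the $j$-th summand by
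\[
u_i\mapsto\vp^i(y_j),\qquad u_{-i}\mapsto V^i(y_j)\qquad(0\leq i<a),\qquad u_a=u_{-a}\mapsto0.
\]
The map $g$ is surjective. It need not commute with $\vp$. Modulo $D$, however, the first two formulas remain valid for $i=a$. Comparing (\ref{eq-V}) with the formulas for $\vp$ and $V$ on $U_a$, we see that the composite $U\to N\to N/D$ commutes with both $\vp$ and $V$. By inverting $\varpi$, we extend $g$ to an $\cE$-linear map $S_\cE\to T_\cE$.

\textit{Step 3: approximating the graph.} Let
\[
P=U\times_{N/D}N=\{(u,x)\in U\oplus T_\cE\mid x-g(u)\in D\}.
\]
As an $A$-module, $P$ is the direct sum of $D$ and the graph of $g$. By Step 2 it is preserved by $\vp$ and $V$. So $P$ is a stable lattice in $(S\oplus T)_\cE$, and it is small because it lies in $U\oplus N$. By Corollary \ref{cor-outer}, there is a CM-presented stable lattice $P'$ with
\[
P\subset P'\subset\varpi^{-c}P.
\]
By Lemma \ref{lem-closure}, the lattice
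\[
P''=P'\cap(U\oplus T_A)
\]
is CM-presented as well.

We claim that the projection of $P''$ to $T_\cE$ is $N$. It contains $N$, because $P\subset P''$ and $g$ is surjective. Conversely, let $(u,x)\in P''$. Since $u\in U$, we have $g(u)\in N$. Since $\varpi^c(u,x)\in P$, we have $x-g(u)\in\varpi^{-c}D$, and $\varpi^{-c}D\subset N$ by (\ref{eq-D}). Hence $x\in N$. This proves the claim. So $N$ is a quotient of $P''$, and it is CM-presented.
\end{proof}

\section{Subgroups of CM abelian schemes}\label{section-AV}

\subsection{CM abelian schemes and $p$-divisible groups}\label{sub-pdiv}
We say that an abelian scheme $B$ over a domain of characteristic zero \textit{has CM} if a product $E$ of CM fields with $[E:\bQ]=2\dim B$ acts on its generic fiber up to isogeny. A $p$-divisible group $H$ over $\cO_C$ \textit{has CM} if $\End(H)[1/p]$ contains a commutative semisimple $\bQ_p$-algebra whose dimension is the height of $H$. Let $\Qcm\subset\Qbar$ be the union of all CM subfields. It is Galois over $\bQ$, and its subfields of finite degree are the totally real fields and the CM fields.

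We will use the following results.
\begin{enumerate}[(i)]
\item For every CM field $E$ and every CM type $\Phi\subset\Hom(E,\Qbar)$, there is an abelian variety over $\Qbar$ with an action of $\cO_E$ whose characters on the Lie algebra are the elements of $\Phi$. Every CM abelian variety over $\Qbar$ extends to an abelian scheme over $\Zbar$. See \cite[Ch. 1]{CCO} and \cite{ST}.
\item The functor $H\mapsto(T_pH,\Lie H\otimes C)$ is an equivalence between $p$-divisible groups over $\cO_C$ and pairs $(T,W)$, where $T$ is a finite free $\bZ_p$-module and $W\subset T_C(-1)$ is a $C$-subspace \cite[Thm. B]{SW}.
\item The Dieudonn\'e functor $\bM$ is an anti-equivalence from $p$-divisible groups over $\cO_C$ to free BKF-modules of height $\leq1$. It is also an anti-equivalence from finite locally free group schemes of $p$-power order over $\cO_C$ to torsion BKF-modules of height $\leq1$. It takes the kernel of an isogeny $H\to H'$ to the cokernel of $\bM(H')\to\bM(H)$. In this form the result is due to Lau \cite{Lau} for $p\geq3$, and to Ansch\"utz and Le Bras \cite[main theorem and \S 5.1]{ALB} for all $p$. We use the normalization of \cite{ALB}. (There a torsion module also carries a Verschiebung, which is determined by $\vp$ in view of Lemma \ref{lem-algebra}(a).)
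\end{enumerate}

For an embedding $j:\Qbar\to C$ and a scheme $X$ over $\Zbar$, we write $X_j=X\otimes_{\Zbar,j}\cO_C$. Let $B$ be an abelian scheme over $\Zbar$ with CM by $E$, of type $\Phi$. Then $T_pB[1/p]$ is free of rank one over $E\otimes\bQ_p$, so $T_pB\otimes C(-1)$ is a sum of eigenlines for $E$ with distinct characters. The pair attached to $B_j[p^\infty]$ in (ii) is therefore $(T_pB,W_j)$, where
\begin{equation}\label{eq-W}
W_j=\text{the sum of the eigenlines for the characters }j\circ\tau,\ \tau\in\Phi.
\end{equation}

\begin{lemma}\label{lem-algebraize}
Fix $j:\Qbar\to C$.
\begin{enumerate}[\textup{(a)}]
\item Every finite extension $L\subset C$ of $\bQ_p$ is of the form $\bQ_p\cdot j(F_0)$, for a totally real field $F_0\subset\Qbar$ of degree $[L:\bQ_p]$.
\item Every CM $p$-divisible group $H$ over $\cO_C$ is a direct factor of $B_j[p^\infty]$, for some CM abelian scheme $B$ over $\Zbar$.
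\end{enumerate}
\end{lemma}
\begin{proof}
This is standard. For (a), use weak approximation to choose a monic polynomial over $\bQ$ which has only real roots and is $p$-adically close to the minimal polynomial of a generator of $L$. Then apply Krasner's lemma.

For (b), suppose first that $H$ has CM by a field $L$. By (ii), its isogeny class is determined by the set $\Psi\subset\Hom_{\bQ_p}(L,C)$ of characters occurring in its Lie algebra. Let $E$ be the compositum of a field $F_0$ as in (a) with an imaginary quadratic field in which $p$ splits. Then $E\otimes\bQ_p=L\times L$, and complex conjugation exchanges the two factors. So there is a CM type $\Phi$ such that the elements of $j\circ\Phi$ which factor through the first copy of $L$ are exactly those of $\Psi$. If $B$ has type $(E,\Phi)$, then $H$ is isogenous to a direct factor of $B_j[p^\infty]$ by (\ref{eq-W}).

In general, by taking products we obtain a CM abelian scheme $B$ and an isogeny $B_j[p^\infty]\to H\times H'$. Its kernel is the closure of a finite subgroup of $B(\Qbar)$, and we replace $B$ by its quotient by the closure of that subgroup.
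\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}

\begin{thm}\label{thm-local}
\begin{enumerate}[\textup{(a)}]
\item Let $G$ be a finite locally free group scheme over $\cO_C$, and let $j:\Qbar\to C$. There is a CM abelian scheme $B$ over $\Zbar$ such that $G$ is isomorphic to a closed subgroup scheme of $B_j$.
\item Let $K/\bQ_p$ be finite, and let $G$ be a finite flat group scheme over $\cO_K$. For some finite extension $K'/K$, the group scheme $G\otimes_{\cO_K}\cO_{K'}$ is the kernel of an isogeny of CM abelian schemes over $\cO_{K'}$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The prime-to-$p$ part of $G$ is constant, so it embeds in a power of a CM elliptic curve. We may therefore assume that $G$ has $p$-power order. By Theorem \ref{thm-technical} with $h=1$, together with Lemma \ref{lem-cover}, $\bM(G)$ is the cokernel of an isogeny of CM modules of height $\leq1$. By (iii), $G$ is the kernel of an isogeny $H\to H'$ of CM $p$-divisible groups. Now apply Lemma \ref{lem-algebraize}(b) to $H$.

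(b) Apply (a) to $G\otimes_{\cO_K}\cO_C$, and let $d$ be the order of $G$. Choose $K'$ so large that $B_j$ and its endomorphisms descend to an abelian scheme $B'$ over $\cO_{K'}$, and that all geometric points of the generic fibers of $G$ and $B'[d]$ are $K'$-rational. The embedding then descends to the generic fibers over $K'$. It extends to a closed immersion over $\cO_{K'}$, because it does so after the faithfully flat base change to $\cO_C$. The required isogeny is $B'\to B'/G$.
\end{proof}

\begin{rmk}\label{rmk-unbounded}
The dimension of $B$ cannot be bounded, even for groups of order $p$. Indeed, fix $g$. There are finitely many \'etale $\bQ_p$-algebras of degree at most $2g$. By (ii), the $p$-divisible groups of CM abelian schemes of dimension at most $g$ over $\cO_C$ therefore lie in finitely many isogeny classes. Represent these by abelian schemes $B_1,\dots,B_s$ which are defined, together with their CM, over one finite extension $K/\bQ_p$. A subgroup of order $p$ of a CM abelian scheme of dimension at most $g$ is a subquotient of some $B_i[p^n]$, so it descends to the integers of a finite abelian extension of $K$. The prime-to-$p$ part of the ramification index of such an extension is bounded. Write the group as $\Spec\cO_C[x]/(x^p-ax)$, as in \cite{TO}, so that its module of invariant differentials is $\cO_C/a$. Then the prime-to-$p$ part of the denominator of $v_p(a)$ is bounded in terms of $g$. But by \cite{TO}, every rational number in $[0,1]$ is $v_p(a)$ for some group of order $p$.
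\end{rmk}

In higher weights we have the following geometric form of Theorem \ref{thm-technical}. For an abelian scheme $X$ over $\cO_C$, write $H^i(X/A)$ for the prismatic cohomology of its $p$-adic completion relative to the prism $(A,(\txi))$. By \cite[\S 4.5]{ALB}, we have $H^1(X/A)=\bM(X[p^\infty])$ and $H^i(X/A)=\bigwedge^iH^1(X/A)$.

\begin{cor}\label{cor-cohomology}
Let $N$ be a torsion BKF-module of height $\leq h$. There is a CM abelian scheme $X$ over $\cO_C$ such that $N$ is a quotient of a $\vp$-stable finite free submodule of $H^h(X/A)$.
\end{cor}
\begin{proof}
By Theorem \ref{thm-technical} and Section \ref{sub-CM}, and by taking products of abelian schemes, it is enough to show that each $M(L,\Phi)$ is isogenous to a direct summand of some $H^h(X/A)$. We argue as Abdulali \cite{Abdulali} does for Hodge structures. Write $\Phi=\Phi_1+\dots+\Phi_h$, where each $\Phi_i$ takes values in $\{0,1\}$. The algebra $L^{\otimes h}$ acts on $\bigotimes_iM(L,\Phi_i)$ up to isogeny, and its diagonal factor $L$ cuts out $M(L,\Phi)$. By (iii) and Lemma \ref{lem-algebraize}(b), $M(L,\Phi_i)$ is a direct summand of $H^1(X_i/A)$ for some CM abelian scheme $X_i$. Take $X=\prod_iX_i$.
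\end{proof}

\subsection{Models over $\Zbar$}\label{sub-models}
Let $T$ be a finite abelian group, and let $\cO$ be $\Zbar$ or $\cO_C$. A \textit{model} of $T$ over $\cO$ is a finite locally free group scheme $G$ over $\cO$, together with an identification of the group of points of its generic fiber with $T$. A model is determined by its coordinate ring $\cO(G)$, viewed as a ring of functions on $T$, and we call two models equal if these rings are equal.

Finitely generated torsion-free $\cO$-modules are projective. So the closure in $G$ of a subgroup $T'\subset T$ is a model of $T'$, and the quotient of $G$ by this closure is a model of $T/T'$. For two models $G,G'$ of $T$, let $G\vee G'$ be the closure of the diagonal in $G\times G'$, as in \cite[\S 2.2]{Raynaud}. All of these constructions commute with base change along an embedding $j$.

If the identity of $T$ extends to a homomorphism $G\to G'$, then $G\vee G'=G$. Over $\cO_C$, the identity always extends to homomorphisms
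\begin{equation}\label{eq-extreme}
T^{\textup{\'et}}\to G\to T^{\textup{mult}},
\end{equation}
where $T^{\textup{\'et}}$ is the constant model and $T^{\textup{mult}}$ is the diagonalizable one.

An embedding $j:\Qbar\to C$ determines a maximal ideal $\fp_j$ of $\Zbar$ above $p$, and the map $\Zbar_{\fp_j}\to\cO_C$ is faithfully flat. Hence two models $G,G'$ over $\Zbar$ satisfy $G_j=G'_j$ if and only if they agree over $\Zbar_{\fp_j}$. Since their coordinate rings are finitely generated, this happens if and only if they agree over a Zariski neighborhood of $\fp_j$. In particular, $G=G'$ if and only if $G_j=G'_j$ for all $p$ and all $j$.

We call a model over $\Zbar$ a \textit{CM model} if it is a closed subgroup scheme of a CM abelian scheme. The class of CM models is closed under products, closures of subgroups, and quotients, and hence under $\vee$.

\begin{cor}\label{cor-zariski}
Let $G$ be a model of $T$ over $\Zbar$, and let $j:\Qbar\to C$. There is a CM model $G'$ of $T$ with $G'_j=G_j$. Consequently, Zariski locally on $\Spec(\Zbar)$, every finite locally free group scheme over $\Zbar$ embeds in a CM abelian scheme.
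\end{cor}
\begin{proof}
By Theorem \ref{thm-local}(a), $G_j$ embeds in $B_j$ for a CM abelian scheme $B$ over $\Zbar$. Torsion points of $B$ are algebraic, so this gives an embedding $T\to B(\Qbar)$. Let $G'$ be the closure of its image.
\end{proof}

To glue these local solutions we need CM models which separate the primes above $p$.

\begin{lemma}\label{lem-cutoff}
Let $F\subset\Qbar$ be a CM field, and let $j:\Qbar\to C$ be an embedding with $j(F)\subset\bQ_p$. For every finite abelian $p$-group $T$, there is a CM model $Z$ of $T$ such that, for all $j':\Qbar\to C$,
\[
Z_{j'}=\begin{cases}T^{\textup{mult}}&\text{if } j'|_F=j|_F,\\ T^{\textup{\'et}}&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
By taking products we may assume $T=\bZ/p^n$. Let $\fq$ be the prime of $F$ induced by $j$, so that $F_\fq=\bQ_p$, and let $\iota:F\to\Qbar$ be the inclusion. For each CM type $\Phi$ containing $\iota$, choose an abelian scheme $B_\Phi$ over $\Zbar$ with an action of $\cO_F$ of type $\Phi$. After a choice of generator, $B_\Phi[\fq^n]$ is a CM model of $\bZ/p^n$. Put
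\[
Z=\bigvee_{\Phi\ni\iota}B_\Phi[\fq^n].
\]

Given $j'$, let $\tau:F\to\Qbar$ be the unique embedding with $j'\circ\tau=j|_F$. The $p$-divisible group $(B_\Phi)_{j'}[\fq^\infty]$ has height one, and $F$ acts on its rational Tate module through $j|_F$. By (\ref{eq-W}), it is multiplicative if $\tau\in\Phi$, and \'etale otherwise. If $j'|_F=j|_F$, then $\tau=\iota$ and all the factors are multiplicative. If not, some CM type contains $\iota$ but not $\tau$, and the corresponding factor is \'etale. The lemma now follows from (\ref{eq-extreme}).
\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}
Write $\Gamma=\Gal(\Qbar/\bQ)$ and $\Gamma^{\mathrm{cm}}=\Gal(\Qbar/\Qcm)$.

\begin{thm}\label{thm-global}
Let $G$ be a model of a finite abelian group $T$ over $\Zbar$. The following are equivalent:
\begin{enumerate}[\textup{(a)}]
\item $G$ is a CM model.
\item $G$ descends, with constant generic fiber, to the ring of integers of a CM field.
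\item For all $\sigma\in\Gamma^{\mathrm{cm}}$ and all $f\in\cO(G)$, the function $\sigma\circ f:T\to\Qbar$ lies in $\cO(G)$.
\end{enumerate}
\end{thm}
\begin{proof}
The ring $\sigma\circ\cO(G)$ defines a model of $T$ whose base change along $j$ is $G_{j\sigma}$. So (c) is equivalent to the condition
\begin{equation}\label{eq-star}
G_{j\sigma}=G_j\quad\text{for all $p$, all $j:\Qbar\to\mathbb{C}_p$, and all $\sigma\in\Gamma^{\mathrm{cm}}$.}
\end{equation}

\textit{Equivalence of \textup{(b)} and \textup{(c)}.} If (b) holds, then $\cO(G)$ is spanned by functions with values in $\Qcm$, which gives (c). Conversely, assume (c). Choose a finite Galois extension $K/\Qcm$ such that $\cO(G)$ is spanned by finitely many $K$-valued functions. By faithful flatness, their $\cO_K$-span $\Lambda$ is the set of all $K$-valued functions in $\cO(G)$. Hence $\Lambda$ is preserved by $\Gal(K/\Qcm)$. By Lemma \ref{lem-algebraize}(a), $\Gamma^{\mathrm{cm}}$ meets the decomposition group of each maximal ideal of $\Zbar$ trivially. So $\Gal(K/\Qcm)$ acts freely on the maximal ideals of $\cO_K$, and by Galois descent $\Lambda$ is spanned by its invariants. Thus $\cO(G)$ is spanned by finitely many functions with values in a CM field $F$. Their $\cO_F$-span is a Hopf order, again by faithful flatness, and it defines the required descent.

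\textit{\textup{(a)} implies \textup{(c)}.} Let $G\subset B$, where $B$ has CM by $E$. Every homomorphism $\tau:E\to\Qbar$ has image in $\Qcm$, so (\ref{eq-W}) shows that $W_{j\sigma}=W_j$ for $\sigma\in\Gamma^{\mathrm{cm}}$. By (ii), the identity of $T_pB$ is induced by an isomorphism $B_j[p^\infty]\cong B_{j\sigma}[p^\infty]$. This isomorphism identifies the closures of the $p$-primary part of $T$. The prime-to-$p$ parts of $G_j$ and $G_{j\sigma}$ are both constant, so (\ref{eq-star}) holds.

\textit{\textup{(c)} implies \textup{(a)}.} Condition (\ref{eq-star}) passes to the primary components of $G$, so we may assume that $T$ is a $p$-group. Let $J$ be the set of embeddings $\Qbar\to C$. It is a torsor under $\Gamma$, and hence a compact space.

Fix $j\in J$, and let $G'$ be a CM model of $T$ with $G'_j=G_j$, as in Corollary \ref{cor-zariski}. By Section \ref{sub-models}, the set
\[
\Omega=\{\sigma\in\Gamma\mid G'_{j\sigma}=G_{j\sigma}\}
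\]
is open and contains the decomposition group $\Delta$ of $\fp_j$. Both $G$ and $G'$ satisfy (\ref{eq-star}), the latter because (a) implies (c). So $\Omega$ contains the closed subgroup $\Delta\Gamma^{\mathrm{cm}}$. By compactness, $\Omega$ contains an open subgroup $\Gal(\Qbar/F)\supset\Delta\Gamma^{\mathrm{cm}}$. Then $F\subset\Qcm$ and $j(F)\subset\bQ_p$. After adjoining to $F$ an imaginary quadratic field in which $p$ splits, we may assume that $F$ is a CM field.

The set $J'=\{j'\in J\mid j'|_F=j|_F\}$ is an open neighborhood of $j$ on which $G'$ and $G$ agree. Let $Z$ be the model from Lemma \ref{lem-cutoff}, and put $Y=G'\vee Z$. By (\ref{eq-extreme}), $Y$ is a CM model of $T$ with
\begin{equation}\label{eq-Y}
Y_{j'}=G_{j'}\quad\text{for }j'\in J',\qquad Y_{j'}=T^{\textup{\'et}}\quad\text{for }j'\notin J'.
\end{equation}

Cover $J$ by finitely many such neighborhoods, and let $Y_1,\dots,Y_s$ be the corresponding models. Let $Q$ be the quotient of $Y_1\times\dots\times Y_s$ by the closure of the kernel of the sum map $T^s\to T$. This is a CM model of $T$, and we claim that $Q=G$.

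Let $j'\in J$. By (\ref{eq-Y}) and (\ref{eq-extreme}), the identity of $T$ extends to a homomorphism $(Y_i)_{j'}\to G_{j'}$ for every $i$, and this is an isomorphism for at least one $i$. So the sum map extends to a split surjection $\prod_i(Y_i)_{j'}\to G_{j'}$. Its kernel is a direct factor, hence flat, and is therefore the closure of its generic fiber. It follows that $Q_{j'}=G_{j'}$. At the primes not above $p$, all models of $T$ are constant. Hence $Q=G$, and $G$ is a CM model.
\end{proof}

\end{document}
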